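# Cones that do not diffract: the Galkowski–Wunsch conjecture in dimensions up to six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galkowski and Wunsch conjectured that a cone over a smooth closed manifold diffracts waves unless its link is a spherical space form. This was known for two-dimensional cones and for real-analytic three-dimensional cones. We prove it for all smooth cones of dimension at most six. In every dimension, we show that a non-diffractive smooth link has 2π-periodic geodesic flow, that its eigenvalues are eigenvalues of the unit sphere, and that the conjecture holds near each space form.

## 1. Introduction

Let $(Y,g)$ be a smooth closed connected Riemannian manifold of dimension $n$, with geodesic flow $\Phi_t$ on the unit tangent bundle $SY$. The cone $C(Y)$ has metric $dr^2+r^2g$ and dimension $n+1$. Following [GW], it is *non-diffractive* if the singular support of the kernel of $e^{-it\sqrt{\Delta_{C(Y)}}}$ is the closure of the set of pairs joined by geodesics of length $|t|$ that miss the tip.

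**Conjecture** (Galkowski–Wunsch [GW]). If $C(Y)$ is non-diffractive, then $Y$ has constant sectional curvature $1$.

The converse follows from the method of images [GW].

**Previous results.** The case $n=1$ is an explicit computation, recorded in [GW]. For *real-analytic* $Y$, Galkowski and Wunsch proved that non-diffraction implies $\Phi_{2\pi}=\mathrm{id}$, and they proved the conjecture when $n=2$. I know of no earlier proof for smooth surfaces, or for any $n\ge3$ even in the analytic category.

From now on $n\geq2$. Put
$$\rho=\tfrac{n-1}{2},\qquad \nu=\sqrt{\Delta_Y+\rho^2},\qquad U=e^{-i\pi\nu}.$$
Let $K$ be the kernel of $U$, and let $\Sigma\subset Y\times Y$ be the set of pairs joined by a geodesic of length $\pi$. Off $\Sigma$, the principal symbol of the diffracted wave is a nonvanishing multiple of $K$ ([CT]; see [GW, §1]). So a non-diffractive cone satisfies
$$\operatorname{supp}K\subset\Sigma. \tag{ND}$$
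We use only this condition.

**Theorem A.** If $2\le n\le5$ and (ND) holds, then $Y$ has constant curvature $1$. Thus the conjecture holds for all smooth cones of dimension at most six.

**Theorem B.** Let $n\ge2$ be arbitrary.

1. If $\Phi_{2\pi}\ne\mathrm{id}$, there is a point of $\Sigma$ near which $\Sigma$ is a smooth hypersurface and $|K|\asymp\operatorname{dist}(\cdot,\Sigma)^{-(n+1)/2}$.
2. If (ND) holds, then $\Phi_{2\pi}=\mathrm{id}$ and $e^{-2\pi i\nu}=(-1)^{n-1}I$. In particular,
$$\operatorname{spec}\Delta_Y\subset\{l(l+n-1):l=0,1,2,\dots\}.$$

**Theorem C.** In every dimension, each metric of constant curvature $1$ has a $C^\infty$ neighbourhood in which (ND) forces constant curvature $1$.

The global conjecture for $n\ge6$ is not settled here.

**The idea.** Bao, Chen, Lu and Xiong [BCLX] recover a convex conical obstacle from its diffraction coefficient in the shadow. They treat the coefficient as a time-$\pi$ half wave on the link. They show that it blows up, from the shadow side, at a point of the wavefront reached by exactly one nondegenerate ray. Hence the shadow detects the front.

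We apply this to a shadow in which the coefficient vanishes: then no such point can exist. In [BCLX], convexity supplies the single nondegenerate ray. Proposition 3 below supplies one on every smooth link with $\Phi_{2\pi}\neq\mathrm{id}$, replacing the analytic stratification in [GW]. From [GW] we borrow the observation that distributions supported on submanifolds have symmetric wavefront sets and restricted orders.

## 2. The wavefront

Let $X=Y\times Y$, and identify vectors with covectors. Define embeddings $\iota_\pm:SY\to S^*X$ by
$$\iota_\pm(v)=\big[\gamma_v(\pm\pi),\gamma_v(0);\ \dot\gamma_v(\pm\pi),-v\big].$$
Let $\Lambda_\pm$ be their images and $\Theta_\pm:SY\to X$ their projections. We omit the subscript $+$, so that $\Sigma=\Theta(SY)$. This is a compact null set.

The $\Lambda_\pm$ are Legendrian: $\iota_\pm(v)$ annihilates the image of $d\Theta_\pm(v)$. Also $\Lambda_-=-\Lambda$ and $\Theta_-(v)=\Theta(-v)$. The map $q[x,y;\xi,\eta]=-\eta/|\eta|$, defined where $\eta\ne0$, satisfies $q\circ\iota_\pm=\mathrm{id}$. Therefore
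$$-\iota(v)\in\Lambda\iff\iota_+(v)=\iota_-(v)\iff\Phi_{2\pi}v=v. \tag{1}$$

For an embedded submanifold $Z\subset X$, write $N_Z\subset S^*X$ for its conormal sphere bundle. Like $\Lambda$, it has dimension $2n-1$. If $\Theta$ has constant rank $R$ on a sufficiently small open set $O$, then $Z=\Theta(O)$ is an $R$-dimensional submanifold and $\iota(O)$ is open in $N_Z$.

We use coordinates $(z,u)\in\mathbb R^R\times\mathbb R^k$ with $Z=\{u=0\}$, and dual coordinates $(\zeta,\theta)$. We call $Z$ a *full sheet* if $\Lambda=N_Z$ over a neighbourhood of $Z$.

We need two standard facts [DG, H].

**(F1)** $K$ is a classical elliptic Lagrangian distribution of order $0$ associated with $\Lambda$. Where $\Lambda\subset N_Z$, it equals $\int e^{iu\cdot\theta}a(z,\theta)\,d\theta$ modulo a smooth function. The leading term $a_0$ has degree $(n-k)/2$ and is nonzero exactly on $\Lambda$.

**(F2)** If $\Phi_T=\mathrm{id}$, then $e^{-iT\nu}$ is a classical pseudodifferential operator with constant principal symbol $i^{-\mu}$. Here $\mu$ counts the conjugate points in $(0,T]$ along a geodesic, with multiplicity.

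**Lemma 1.** Let $Z\subset X$ be a submanifold. For almost every $p\in Z$, the fibre $\Lambda_p$ is contained in $N_Z$.

*Proof.* Suppose $w\in\Lambda$ lies over $Z$ and is not conormal. Choose coordinates $(z_1,z')$ on $Z$ with $w(\partial_{z_1})\ne0$. Choose a homogeneous phase function $\varphi(\cdot,\vartheta)$ parametrizing $\Lambda$ near $w$.

On $Z$, solve $\varphi=0$ as $z_1=f(z',\vartheta)$. At points of $\Lambda$ we have $\partial_\vartheta\varphi=0$, and hence $\varphi=0$ by Euler's identity. So $z_1$ is a critical value of $f(z',\cdot)$. By Sard and Fubini, these base points form a null subset of $Z$. Countably many such neighbourhoods cover all the $w$ in question. ∎

**Corollary 2.** If $N_Z\subset\Lambda$, then some nonempty open subset of $Z$ is a full sheet.

*Proof.* The set $N_Z$ is open in $\Lambda$, so $\Lambda\setminus N_Z$ is compact. Its projection misses a neighbourhood of any point given by Lemma 1. ∎

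**Proposition 3.** If $W=\{v:\Phi_{2\pi}v\ne v\}$ is nonempty, then $\Theta$ has rank $2n-1$ at some point of $W$.

*Proof.* The set $W$ is open and $W=-W$. So $\Theta_+$ and $\Theta_-$ have the same maximal rank $R$ on $W$. Suppose that $k=2n-R\ge2$.

Take a small open set of rank $R$ in $W$. After shrinking, its image is $Z=\{u=0\}$ in a product chart. Then $N=N_Z=Z\times S^{k-1}$ contains a set $O'\subset\iota(W)$ which is open in both $N$ and $\Lambda$ and meets every fibre of $N$. By (1), the sets $E_\pm=N\cap\iota_\pm(W)$ are disjoint.

*Step 1: $E_+\cup E_-$ has full measure in $N$.* We use repeatedly that two smooth maps agreeing on a measurable set have the same differential almost everywhere on it.

The maps $\iota_+$ and $\iota_-$ agree off $W$. Stokes' theorem on the closed orientable manifold $SY$ therefore gives
$$\int_W\iota_+^*d\psi=\int_W\iota_-^*d\psi$$
for every $(2n-2)$-form $\psi$ on $S^*X$.

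Let $\eta$ be a $(k-2)$-form on $S^{k-1}$. Pull it back to $N$ and extend it smoothly over the chart. Let $f\in C_c^\infty(Z)$, let $\chi$ be a cutoff with $\chi(0)=1$, and set
$$\psi=\chi(u/\varepsilon)f(z)\,dz\wedge\eta,\qquad \alpha=f(z)\,dz\wedge d\eta,$$
where $dz=dz_1\wedge\dots\wedge dz_R$. The term of $d\psi$ containing $d\chi\wedge dz$ pulls back to zero on $W$, because the rank there is at most $R$. Letting $\varepsilon\to0$ gives
$$\int_{W\cap\Theta_+^{-1}Z}\iota_+^*\alpha=\int_{W\cap\Theta_-^{-1}Z}\iota_-^*\alpha .$$

Almost everywhere on these sets, $d(u\circ\Theta_\pm)=0$. If the integrand is nonzero at such a point $v$, then $d\Theta_\pm$ maps onto $TZ$, so $\iota_\pm(v)\in N$. We may thus integrate over $q(E_\pm)$ instead.

On $E_\pm$ the map $\iota_\pm\circ q$ is the identity. Changing variables by $q|_N$ yields
$$\int_N m\,f(z)\,dz\wedge d\eta=0,\qquad m=(\mathbf 1_{E_+}-\mathbf 1_{E_-})\operatorname{sign}\det d(q|_N),$$
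and $|m|=\mathbf 1_{E_+\cup E_-}$ almost everywhere. Since $f$ and $\eta$ are arbitrary, $m$ is almost everywhere constant on almost every fibre $S^{k-1}$. As $|m|=1$ on $O'$, the claim follows.

Consequently $N\subset\Lambda_+\cup\Lambda_-$ and $q(N)\subset\overline W$. In particular, $\Theta$ has rank at most $R$ on $q(N)$.

*Step 2: $N\subset\Lambda$.* This step resembles the classical continuation of nullity leaves [HN]. Fix $p\in Z$. Consider the points of the sphere $N_p$ near which $N$ and $\Lambda$ coincide. They form a nonempty open subset, and we show that it is closed.

Let $w$ be a limit of such points. Then $w\in\Lambda$ and $T_w\Lambda=T_wN$. So $q|_N$ is a local diffeomorphism at $w$, and $\Theta$ has rank at most $R$ near $q(w)$. At $q(w)$ the rank is exactly $R$, so it is constant nearby.

Thus, near $w$, the manifold $\Lambda$ is an open part of $N_{Z'}$ for some $R$-dimensional $Z'$. Take a nearby $w'\in N_p$ near which $N=\Lambda$. A small neighbourhood of $w'$ in $\Lambda$ projects onto a neighbourhood of $p$ in both $Z$ and $Z'$. Hence $Z=Z'$ near $p$, and $N=\Lambda$ near $w$. Since $N_p$ is connected, $N_p\subset\Lambda$.

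Now every $w\in O'$ has $-w\in\Lambda$. This contradicts (1). ∎

**Proof of Theorem B(1).** Proposition 3 gives an open set $O\subset W$ whose image $Z$ is a hypersurface. Choose $p\in Z$ as in Lemma 1, and $w\in\iota(O)$ over $p$. Then $\Lambda_p\subset\{\pm w\}$, and $-w\notin\Lambda$ by (1).

By compactness, over a neighbourhood of $p$ the set $\Lambda$ is exactly one of the two halves of $N_Z$. By (F1), modulo a smooth function,
$$K=\int_0^\infty e^{iu\theta}a(z,\theta)\,d\theta,\qquad a\sim a_0(z)\theta^{(n-1)/2}+\cdots,\quad a_0\neq0.$$
Therefore $|K|\sim\Gamma(\frac{n+1}2)|a_0(z)|\,|u|^{-(n+1)/2}$ as $u\to0$. ∎

## 3. The exact spectrum

Assume (ND) from now on. By Theorem B(1), $\Phi_{2\pi}=\mathrm{id}$, so $\Lambda=-\Lambda$.

**Lemma 4.** Let $F$ be a distribution on $X$ with $\operatorname{supp}F\subset\Sigma$ and $\operatorname{WF}(F)=\iota(T)$. Suppose $T\subset SY$ is nonempty and is the closure of its interior. Let $R$ be the maximal rank of $\Theta$ on $T$. Then there is a full sheet $Z$ of dimension $R$ with $N_Z\subset\operatorname{WF}(F)$.

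*Proof.* Off $\Theta(T)$, the distribution $F$ is smooth and vanishes on a dense set. So $\operatorname{supp}F\subset\Theta(T)$.

Choose a small open set $O\subset T$ of constant rank $R$. Put $Z=\Theta(O)$ and choose $p\in Z$ as in Lemma 1. Let $[p;0,\theta_0]\in\iota(O)$. Near this point and near its negative, $\Lambda=N_Z$. Since $\Lambda_p\subset N_Z$, compactness gives a product chart about $p$ and an open cone $C\ni\theta_0$ such that, over the chart:

- (i) $\theta\ne0$ on $\Lambda$;
- (ii) if $[z,u;\zeta,\theta]\in\Lambda$ and $\theta\in\pm C$, then $u=0$.

By (i), the restrictions $F_z=F(z,\cdot)$ exist and depend smoothly on $z$. Their wavefront sets lie in the projection of $\Lambda$ to the $(u,\theta)$ variables.

Fix a regular value $z$ of the $z$-component of $\Theta$, with level manifold $M_z$. At points of $T\cap M_z$, the rank bound forces $d\Theta$ to vanish on $TM_z$. By Sard's theorem, $h(\operatorname{supp}F_z)$ is null for every smooth $h:\mathbb R^k\to\mathbb R$.

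Taking $h=|u|^2$, we see that almost every sphere $|u|=\varepsilon$ in the chart misses $\operatorname{supp}F_z$. For such $\varepsilon$, the distribution $f=\mathbf 1_{|u|<\varepsilon}F_z$ has compact support and some finite order $M$.

For $\theta\in C$, push $f$ forward by $u\mapsto u\cdot\theta$. The result has null support, and by (ii) it is smooth away from $0$. It is therefore supported at $0$, so
$$\langle f,(u\cdot\theta)^l\rangle=0\qquad(l>M).$$
The left side is a polynomial in $\theta$, so it vanishes for all $\theta$. Thus the entire function $\hat f$ is a polynomial, and $\operatorname{supp}f\subset\{0\}$.

Varying $\varepsilon$ and using continuity in $z$, we find that $F$ is supported in $Z$ near $p$. There it is a nonzero finite sum $\sum f_\alpha(z)\partial^\alpha\delta(u)$ with smooth coefficients. Shrink $Z$ to an open set where some coefficient of maximal order does not vanish. The top-order polynomial is then nonzero on a dense subset of $N_Z$. Hence $N_Z\subset\operatorname{WF}(F)\subset\Lambda$, and Corollary 2 applies. ∎

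**Proof of Theorem B(2).** By (F2), $A=e^{-2\pi i\nu}$ is pseudodifferential with a constant principal symbol $c$. We show that $B=I-cA^{-1}$, which has order $-1$, is zero.

*A parity identity.* Work with classical operators of integer order, modulo smoothing operators. On the homogeneous terms of a symbol, define
$$(\tau a)_j(y,\eta)=(-1)^ja_j(y,-\eta).$$
This is the parity behind the odd class of Kontsevich and Vishik. The composition and coordinate-change formulas show that $\tau$ is an algebra automorphism fixing differential operators. Since $(\tau\nu)^2=\nu^2$ and $\tau\nu$ has principal symbol $-|\eta|$, we have $\tau\nu=-\nu$.

For any classical operator $D$, Egorov's theorem says that $D(t)=e^{-it\nu}De^{it\nu}$ is the unique solution in this algebra of $D'(t)=-i[\nu,D(t)]$ with $D(0)=D$. Applying $\tau$ gives $\tau(D(t))=(\tau D)(-t)$. At $t=2\pi$ this reads
$$\tau(A)\tau(D)\tau(A)^{-1}=A^{-1}\tau(D)A.$$
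So $A\tau(A)$ is central.

The leading symbol of a central element Poisson-commutes with every symbol, so it is locally constant. A central element of negative order is therefore zero. Hence $A\tau(A)=c^2$, which gives
$$B+\tau B=B\,\tau B. \tag{2}$$

*The support condition.* Suppose $B$ is not smoothing. Its microsupport $T$ is the closure of its interior, because $B$ is classical. The operator $UB=U-cU^{-1}$ has kernel $F=K-c\overline K$. This kernel is supported in $\Sigma$, and $\operatorname{WF}(F)=\iota(T)$ by ellipticity.

Lemma 4 gives a full sheet $Z$ with $V=q(N_Z)\subset T$. The set $V$ is open and $V=-V$. Let $b$, of degree $-j\le-1$, be the first homogeneous term of $B$ that is not identically zero on $V$.

Near $Z$, both $K$ and $F$ are conormal to $Z$ and supported in $Z$. Their amplitudes are therefore polynomials in $\theta$. The leading terms are $a_0$ and $a_0b$, where $a_0$ vanishes nowhere for $\theta\ne0$. Their degrees differ by $j$, so
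$$b(y,-\eta)=(-1)^jb(y,\eta)\quad\text{on }V.$$
That is, $\tau b=b$. But the terms of degree $-j$ in (2) give $b+\tau b=0$, a contradiction.

So $B$ is smoothing. Then $F$ is smooth and supported in a null set, hence zero. We conclude that
$$K=c\overline K,\qquad A=cI. \tag{3}$$
Applying $A$ to the constant function gives $c=e^{-2\pi i\rho}=(-1)^{n-1}$. Thus $\operatorname{spec}\nu\subset\rho+\mathbb Z_{\ge0}$. ∎

## 4. Links of dimension two and four

Let $\widetilde Y$ be the universal cover, with flow $\widetilde\Phi_t$. We use three results on manifolds all of whose geodesics are closed.

**(G1)** The fundamental group is finite, and the universal cover has the integral cohomology ring of a compact rank-one symmetric space (Bott–Samelson and McCleary; see [Be, 7.37] and [FLS, §1]).

**(G2)** On a topological sphere of dimension $2$ or at least $4$, all prime geodesics have the same length ([GG], [RW]).

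**(G3)** A Wiedersehen sphere is round (Green, Berger–Kazdan, Weinstein, Yang; see [Be, Appendices D and E] and [Y]). Here Wiedersehen means that, for a fixed $\ell$, all geodesics from any point minimize up to time $\ell$ and meet at that time.

**Lemma 5.** If $Y$ has constant curvature $\kappa^2$ with $\kappa>0$, then $\kappa=1$.

*Proof.* Since $\Phi_{2\pi}=\mathrm{id}$ and $\pi_1(Y)$ is finite, $\kappa$ is rational. Each eigenvalue $\lambda\in\rho+\mathbb Z$ of $\nu$ satisfies
$$\kappa^2(l+\rho)^2-\lambda^2=(\kappa^2-1)\rho^2$$
for some integer $l\geq0$. The numbers $\kappa(l+\rho)$ and $\lambda$ lie in a fixed lattice and tend to infinity. A bounded difference of their squares is eventually zero. ∎

The next lemma is close to the rigidity theorem of Lin and Schmidt [LS].

**Lemma 6.** Let $\sigma\ne\mathrm{id}$ be an isometry of $\widetilde Y$ with $d\sigma=\widetilde\Phi_T$ for some $T$. Then $\sigma$ has no fixed point. If $\widetilde Y$ is a topological sphere and $n\ne3$, then $Y$ has constant curvature $1$.

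*Proof.* Every unit-speed geodesic satisfies $\sigma\gamma(t)=\gamma(t+T)$. Reversing $\gamma$ gives $\sigma\gamma(t)=\gamma(t-T)$, so $\sigma^2=\mathrm{id}$.

At a fixed point there would be a unit vector with $d\sigma(v)=-v$. Then $\gamma_v(t+T)=\gamma_v(-t)$, forcing $\dot\gamma_v(T/2)=0$. This is impossible.

In the sphere case, let $L$ be the common prime length from (G2). Then $\sigma\gamma(t)=\gamma(t+L/2)$. Put $\delta=\min_x d(x,\sigma x)\in(0,L/2]$, and let $\gamma|_{[0,\delta]}$ realize this minimum.

The midpoint is displaced by at least $\delta$. So $\gamma|_{[\delta/2,\delta]}$ followed by $\sigma\gamma|_{[0,\delta/2]}$ is minimizing, and hence smooth. Thus $\dot\gamma(\delta)=\dot\gamma(L/2)$, which gives $\delta=L/2$.

Every geodesic from $x$ therefore minimizes until it reaches $\sigma x$ at time $L/2$. Apply (G3) and Lemma 5. ∎

**Proof of Theorem A for $n=2,4$.** Let $R$ be the maximal rank of $\Theta$, and put $k=2n-R\in[1,n]$. Lemma 4 with $F=K$ gives a full sheet of codimension $k$.

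There $a_0(z,\cdot)$ is a homogeneous polynomial of degree $(n-k)/2$ with no zero in $\mathbb R^k\setminus0$. So $k$ is even, and in particular $k\ge2$. By (3), this polynomial is a constant multiple of a real one, so its degree is even. Hence $4$ divides $n-k$, and $k=n$.

Thus $v\mapsto\gamma_v(\pi)$ is constant on each unit tangent sphere, both on $Y$ and on $\widetilde Y$. On $\widetilde Y$ it defines a smooth map with $\sigma\gamma(t)=\gamma(t+\pi)$. Then $d\sigma=\widetilde\Phi_\pi$, so $\sigma$ is an isometry.

Suppose $\sigma=\mathrm{id}$. Along a geodesic of $\widetilde Y$, let $J(t)$ be the normal Jacobi matrix in a parallel frame, with $J(0)=0$ and $J'(0)=I$. Since $\widetilde Y$ is orientable, $J(t+\pi)=HJ(t)$ with $H\in SO(n-1)$. At each conjugate point, $\det J$ vanishes to order equal to the multiplicity. So the number $\mu$ of conjugate points in $(0,\pi]$ is even. By (F2), $U^2$ has principal symbol $1$. This contradicts $U^2=-I$.

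So $\sigma\ne\mathrm{id}$, and it has no fixed point. If $n=2$, then $\widetilde Y$ is a sphere by (G1).

If $n=4$, the map $H^2(\widetilde Y)\to H^2(S\widetilde Y)$ is injective, and $d\sigma$ is homotopic to the identity. So $\sigma$ acts trivially on $H^2$. Its Lefschetz number is $0=1+b_2\pm1$, whence $b_2=0$. By Freedman's theorem, $\widetilde Y$ is a topological sphere.

Lemma 6 finishes both cases. ∎

## 5. Links of dimension three

Write $S$ for scalar curvature, $\mathcal W$ for the Weyl tensor and $E$ for the traceless Ricci tensor. For a constant $\beta$, put $f=S/6-\beta^2$. The standard heat expansion [BGM] is
$$\operatorname{Tr}e^{-t(\Delta+\beta^2)}\sim(4\pi t)^{-n/2}\sum_{j\ge0}A_jt^j,\qquad A_0=\operatorname{Vol},\quad A_1=\int f,$$
$$A_2=\int\left[\frac{f^2}2+\frac1{180}\Big(|\mathcal W|^2+\frac{6-n}{n-2}|E|^2-\frac{n-3}{n(n-1)}S^2\Big)\right]. \tag{4}$$
The use of $A_2$ to detect constant curvature goes back to Berger and Tanno. Here the eigenvalue multiplicities are unknown, so we must first constrain the $A_j$.

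**Proof of Theorem A for $n=3$.** The eigenvalues $\lambda$ of $\nu$ are integers. Let $m_\lambda$ be their multiplicities.

The flow is a locally free circle action on a compact manifold. So all its periods lie in $(2\pi/D)\mathbb Z$ for some integer $D$, and the fixed sets of $\Phi_T$ are clean.

By [DG, Theorem 4.5], the singularity of $\sum m_\lambda e^{-it\lambda}$ at a period $T$ has the form $\int_0^\infty e^{-i(t-T)s}\alpha_T(s)\,ds$, where $\alpha_T$ is a symbol of order at most $2$. Taking Fourier coefficients gives
$$m_\lambda=\sum_{T\bmod2\pi}e^{iT\lambda}\alpha_T(\lambda)+O(\lambda^{-\infty}).$$
The third difference of $m_\lambda$ with step $D$ therefore tends to zero. It is an integer, so it eventually vanishes. Thus $m_\lambda$ is eventually polynomial on each residue class modulo $D$.

By Euler–Maclaurin, the sum of $\lambda^je^{-t\lambda^2}$ over a positive arithmetic progression is asymptotic to a multiple of $t^{-(j+1)/2}$ plus a power series in $t$. Hence $\operatorname{Tr}e^{-t\nu^2}$ has no $t^{1/2}$ term. By (4) with $\beta=1$,
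$$0=A_2=\int\Big[\tfrac12(S/6-1)^2+\tfrac1{60}|E|^2\Big].$$
So $E=0$ and $S=6$. In dimension three this means constant curvature $1$. ∎

## 6. Links of dimension five

Suppose all geodesics of $M^n$ have prime length $2\pi$. The space $\mathcal G=SM/S^1$ of oriented geodesics is a closed symplectic manifold. Let $\omega$ be the Euler class of $SM\to\mathcal G$, with its sign chosen to be a positive multiple of the symplectic class. Define
$$Q(\lambda)=\int_{\mathcal G}e^{\lambda\omega}\hat A(\mathcal G).$$
We use the following theorem of Weinstein, Colin de Verdière, and Boutet de Monvel–Guillemin [CdV, BdM, BG].

**(RR)** The eigenvalues of $\sqrt{\Delta_M+\beta^2}$ form clusters of width $O(1/l)$ about the points $l+\mu/4$, with $l\in\mathbb Z$. For large $l$, the cluster has $\int_{\mathcal G}e^{(l+l_0)\omega}\operatorname{Td}(\mathcal G)$ elements, where $l_0$ is a constant.

**Lemma 7.** Suppose $n\ge5$, $\widetilde Y$ is a topological sphere, and $\widetilde\Phi_{2\pi}=\mathrm{id}$. Let $2\pi/m$ be the common prime length, where $m$ is a positive integer. Put $M=(\widetilde Y,m^2g)$ and $\beta=\rho/m$. Then
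$$\operatorname{Tr}e^{-t(\Delta_M+\beta^2)}=\int_0^\infty Q(\lambda)e^{-t\lambda^2}d\lambda+O(1)\qquad(t\to0).$$
If $m=1$, then $Q$ takes integer values on $\rho+\mathbb Z$.

*Proof.* On $\widetilde Y$, the operator $e^{-2\pi i\tilde\nu}$ is pseudodifferential. It equals $e^{-2\pi i\rho}$ on deck-invariant functions. Apply it to the sum of the translates of a function supported in a small ball. Pseudolocality shows that $e^{-2\pi i\tilde\nu}-e^{-2\pi i\rho}$ is smoothing.

So the eigenvalues of $\sqrt{\Delta_M+\beta^2}=\tilde\nu/m$ lie within $O(\lambda^{-\infty})$ of $(\rho+\mathbb Z)/m$. This set and the cluster centres lie in a common lattice. Hence each large eigenvalue is within $O(\lambda^{-\infty})$ of its cluster centre $\lambda$. If $m=1$, the centres are $\rho+\mathbb Z$.

The Gysin sequences give $H^2(\mathcal G)=\mathbb Z\omega$. Since $\operatorname{Td}=e^{c_1/2}\hat A$, the cluster at a large centre $\lambda$ has $Q(\lambda+s)$ elements, for a constant $s$. Euler–Maclaurin now gives the stated formula with $Q(\lambda+s)$ in place of $Q(\lambda)$.

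The polynomial $Q$ has degree $n-1$ and no $\lambda^{n-2}$ term. If $s\ne0$, the heat trace would contain a $t^{-(n-1)/2}$ term, which it does not. So $s=0$. Finally, a polynomial that is integral at all large points of $\rho+\mathbb Z$ is integral at all of them. ∎

**Proof of Theorem A for $n=5$.** By (G1) and Smale's theorem, $\widetilde Y$ is a topological sphere. The map $\widetilde\Phi_{2\pi}$ covers the identity, so it is the differential of a deck transformation. If that transformation is nontrivial, Lemma 6 applies. Otherwise we are in the setting of Lemma 7.

*Computing $Q$.* The space $SM$ has the cohomology groups of $S^4\times S^5$. The Gysin sequence of $SM\to\mathcal G$ gives
$$0\to\mathbb Z\omega^2\to H^4(\mathcal G)\to H^4(SM)\cong\mathbb Z\to0.$$
Reversal of geodesics is a free involution of $\mathcal G$. It sends $\omega$ to $-\omega$, so it preserves orientation. It acts by $-1$ on $H^4(SM)$, since it is antipodal on the fibres $S^4$.

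Thus the invariant part of $H^4(\mathcal G)$ is $\mathbb Z\omega^2$. In particular, $p_1(\mathcal G)=r\omega^2$ for an integer $r$.

Put $w=\int\omega^4>0$. The quotient of $\mathcal G$ by reversal has signature $1$, so its double cover $\mathcal G$ has signature $2$. The unimodular lattice $H^4(\mathcal G)$ is therefore the standard $\mathbb Z^2$. The class $\omega^2$ is a primitive fixed vector of a reflection of this lattice, so $w\in\{1,2\}$.

The signature theorem gives $7\int p_2-wr^2=90$. Substituting in $\hat A=1-p_1/24+(7p_1^2-4p_2)/5760$ yields
$$Q(\lambda)=\frac w{24}\lambda^4-\frac{wr}{48}\lambda^2+\frac{wr^2-8}{896}.$$
By Lemma 7, the heat coefficients of $M$ satisfy
$$\frac{A_1}{A_0}=-\frac r3,\qquad \frac{A_2}{A_0}=\frac{r^2-8/w}{28}.$$

*The inequality.* For $n=5$, the integrand in (4) is
$$\frac{f^2}2-\frac{(f+\beta^2)^2}{50}+\frac{|\mathcal W|^2+|E|^2/3}{180}.$$
It is strictly convex in $f$, and $f$ has mean $-r/3$. Jensen's inequality gives
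$$\frac{5r^2}{252}+\frac2{7w}\le\frac{(\beta^2-r/3)^2}{50}, \tag{5}$$
with equality only if $\mathcal W=E=0$ and $f$ is constant.

If $m\ge2$, then $\beta=2/m\le1$. The right side of (5) is then at most $1/25+r^2/225$, which is smaller than the left side. So $m=1$, $\beta=2$, and $Q$ is integer-valued on $\mathbb Z$.

From $Q(2)-4Q(1)+3Q(0)=w/2$ we get $w=2$. From $Q(1)-Q(0)=(2-r)/24$ we get $r\equiv2\pmod{24}$. Now (5) reads
$$(r-2)(37r+186)\le0.$$
Hence $r=2$ and equality holds. So $\mathcal W=E=0$ and $S=20$, and the curvature is $1$. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem C

This is in the spirit of Tanno's local spectral rigidity of the sphere [T]. By Theorem A, we may assume $n\ge6$. Lift a metric satisfying (ND) to a metric $g$ on $S^n$ close to the round metric $g_0$.

The deck transformation $\widetilde\Phi_{2\pi}$ is close to the identity, so it is the identity. Closed geodesics of $g$ are longer than $\pi$, so $m=1$ in Lemma 7. The flows of $g$ and $g_0$ are $C^1$-close circle actions on $S^*S^n$, and hence conjugate [P]. They therefore have the same polynomial $Q$.

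By Lemma 7, the two metrics have the same $A_0,A_1,A_2$. Put $s=S-n(n-1)$. Then $\int s=0$, and (4) gives, in $L^2$ norms,
$$\|\mathcal W\|^2+\Big(\frac52-\frac{n-3}{n(n-1)}\Big)\|s\|^2=\frac{n-6}{n-2}\|E\|^2.$$
In particular,
$$\|\mathcal W\|^2+\|s\|^2\le\|E\|^2. \tag{6}$$

By Ebin's slice theorem [Eb], we may assume that $g=g_0+h$, with $h$ divergence-free and $C^2$-small. Write $h=h_0+2ug_0+\mathcal L_Vg_0$, where $h_0$ is trace-free and divergence-free. Let primes denote linearizations at $g_0$, and put $\mathcal D=\nabla^*\nabla$. The standard variation formulas are
$$s'=2(n-1)(\Delta-n)u,\qquad E'=\tfrac12(\mathcal D+2)h_0-(n-2)(\nabla^2u)^\circ,$$
$$\|\mathcal W'\|^2=\tfrac{n-3}{n-2}\langle(\mathcal D+2)(\mathcal D+n)h_0,h_0\rangle .$$
Here $\circ$ denotes the trace-free part. Bochner's formula gives $\|(\nabla^2u)^\circ\|^2=\frac{n-1}n\langle\Delta(\Delta-n)u,u\rangle$.

The two terms of $E'$ are orthogonal. Every eigenvalue of $\Delta$ other than $0$ and $n$ is at least $2n+2$. Hence
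$$\|E'\|^2\le\tfrac12\big(\|\mathcal W'\|^2+\|s'\|^2\big). \tag{7}$$

If $\mathcal W'=s'=0$, then $h_0=0$ and $u$ is a first spherical harmonic. In that case $h$ is a divergence-free Lie derivative of $g_0$, so it vanishes. The linearized curvature together with the divergence is overdetermined elliptic. With (7), this gives
$$\|h\|_{H^2}^2\le C\big(\|\mathcal W'\|^2+\|s'\|^2\big).$$

Replacing the curvatures in (6) by their linearizations causes an error $O(\|h\|_{C^2}\|h\|_{H^2}^2)$. So (6) and (7) imply
$$\|h\|_{H^2}^2\le C'\|h\|_{C^2}\|h\|_{H^2}^2.$$
For small $h$ this forces $h=0$. ∎

## References

- [BCLX] G. Bao, X. Chen, S. Lu, K. Xiong, *Inverse geometric diffraction by a cone*, arXiv:2608.04675.
- [BGM] M. Berger, P. Gauduchon, E. Mazet, *Le spectre d'une variété riemannienne*, Lecture Notes in Math. 194, 1971.
- [Be] A. Besse, *Manifolds all of whose geodesics are closed*, Springer, 1978.
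- [BdM] L. Boutet de Monvel, *Nombre de valeurs propres d'un opérateur elliptique et polynôme de Hilbert–Samuel*, Sém. Bourbaki 1978/79, exp. 532.
- [BG] L. Boutet de Monvel, V. Guillemin, *The spectral theory of Toeplitz operators*, Ann. of Math. Studies 99, 1981.
- [CT] J. Cheeger, M. Taylor, *On the diffraction of waves by conical singularities I, II*, Comm. Pure Appl. Math. 35 (1982).
- [CdV] Y. Colin de Verdière, *Sur le spectre des opérateurs elliptiques à bicaractéristiques toutes périodiques*, Comment. Math. Helv. 54 (1979).
- [DG] J. Duistermaat, V. Guillemin, *The spectrum of positive elliptic operators and periodic bicharacteristics*, Invent. Math. 29 (1975).
- [Eb] D. Ebin, *The manifold of Riemannian metrics*, Proc. Sympos. Pure Math. 15 (1970).
- [FLS] U. Frauenfelder, C. Labrousse, F. Schlenk, *Slow volume growth for Reeb flows on spherizations and contact Bott–Samelson theorems*, arXiv:1307.7290.
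- [GW] J. Galkowski, J. Wunsch, *On non-diffractive cones*, J. Differential Geom. 120 (2022); arXiv:1807.05043.
- [GG] D. Gromoll, K. Grove, *On metrics on $S^2$ all of whose geodesics are closed*, Invent. Math. 65 (1981).
- [HN] P. Hartman, L. Nirenberg, *On spherical image maps whose Jacobians do not change sign*, Amer. J. Math. 81 (1959).
- [H] L. Hörmander, *The analysis of linear partial differential operators I, III, IV*, Springer.
- [LS] S. Lin, B. Schmidt, *Real projective spaces with all geodesics closed*, Geom. Funct. Anal. 27 (2017).
- [P] R. Palais, *Equivalence of nearby differentiable actions of a compact group*, Bull. Amer. Math. Soc. 67 (1961).
- [RW] M. Radeschi, B. Wilking, *On the Berger conjecture for manifolds all of whose geodesics are closed*, Invent. Math. 210 (2017).
- [T] S. Tanno, *A characterization of the canonical spheres by the spectrum*, Math. Z. 175 (1980).
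- [Y] C. T. Yang, *Odd-dimensional Wiedersehen manifolds are spheres*, J. Differential Geom. 15 (1980).
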